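\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\sgn{\mathop{\rm sgn}}
\begin{document}
\title{Exact non-Ohmic correction to the flux-flow conductivity
of vortices with discrete core levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-temperature flux-flow conductivity of a layered superconductor is
calculated for vortex-core levels that obey class C random-matrix statistics
and relax by phonon emission. The upper bound of Feigel'man and Skvortsov is
replaced by the asymptotic equality
$\sigma_{xx}/\sigma_0=1-(E_*/8\pi E)^{1/2}+(E_*/2\pi^2E)\ln(E/E_*)+O(E_*/E)$,
with an explicit field $E_*$. All Zener rates are found exactly. The nonlinear
kinetic equation is reduced to a linear one, whose solution at $T=0$ is the
error function. At temperatures well above the level spacing the conductivity
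is not monotonic in the field. An exact sum rule for coherent many-level
evolution shows that, if the motion in energy is diffusive, the square-root
correction keeps its coefficient beyond the Zener regime and has the opposite
sign in the classes B and D.
\end{abstract}
\maketitle

The standard theory of flux flow \cite{BS,KK} assigns to a moderately clean
type-II superconductor ($\omega_0\tau\ll1$) the Ohmic conductivity
\beq
\sigma_0=\frac{ecn_e}{B}\,\omega_0\tau .
\label{BS}
\eeq
Here $n_e$ is the electron density, $\tau$ is the elastic time, and
$\hbar\omega_0$ is the spacing of the levels bound in the vortex core
\cite{CdGM}. Equivalently, a pancake vortex with velocity $v=cE/B$ dissipates
the power $W_0=\pi\hbar n_{2D}\omega_0\tau v^2$, where $n_{2D}$ is the density
per layer. This theory treats the core spectrum as a continuum.

Feigel'man and Skvortsov (FS) \cite{FS} observed that the levels of a cold
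pancake vortex remain discrete below a velocity $v_K$. Energy is then absorbed
in Zener transitions and carried off by phonons. Using the class C ensemble of
Altland and Zirnbauer \cite{AZ} and the method of Wilkinson \cite{Wilk}, they
obtained $\sigma_{xx}\le\sigma_0(1-\sqrt{E_*/E})$, with $E_*$ known in order
of magnitude. The result is a bound for two reasons. Only the transition rate
across zero energy and the rate far from it were calculated, and coherence
between successive transitions was neglected.

Later work dealt mainly with the Ohmic term. Class C statistics was derived
microscopically \cite{SKF}. A different, two-comb spectrum was found for cores
with fewer impurities \cite{KL}, and Eq.~(\ref{BS}) was recovered for it
\cite{SIB}. For the unitary ensemble, where zero energy is not special, the
Kubo formula holds for both slow and fast driving \cite{Wilk}. The corrections
to it vanish at two loops \cite{Skv} and, numerically, at four loops
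\cite{IS}. A Debye (relaxational) contribution to flux flow, which decreases
with the field, was identified in Ref.~\cite{SAFS}. To our knowledge the FS
correction itself has not been calculated.

In this Letter we calculate it. Let $\gamma\omega$, with $\gamma\ll1$, be the
rate of a core transition with emission of a phonon of frequency $\omega$
\cite{FS}. At $T=0$ and $E\gg E_*$ we find in the Zener regime
\beq
\frac{\sigma_{xx}}{\sigma_0}=1-\sqrt{\frac{E_*}{8\pi E}}
+\frac{E_*}{2\pi^2E}\ln\frac{E}{E_*}+O\!\left(\frac{E_*}{E}\right),
\label{main}
\eeq
\beq
E_*=\frac Bc\sqrt{\frac{\gamma\omega_0}{2\pi n_{2D}\tau}} .
\label{Estar}
\eeq
The extension to finite temperature is Eq.~(\ref{general}). These formulas
are asymptotic solutions of the FS kinetic equation, with no model for the
rates and with the true, fluctuating level spacings. We then turn to fully
coherent dynamics and prove the sum rule (\ref{sum}). Together with the usual
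assumption of diffusion in energy, it shows that neither coherence nor fast
motion changes the coefficient of the square root.

We put $\hbar=1$. The core Hamiltonian $H$ is a $2N\times2N$ matrix of class C
with the weight $\exp(-{\rm Tr}H^2/4b^2)$. Its levels are $E_n=-E_{-n}$, with
$0<E_1<\dots<E_N$, and their mean spacing at $1\ll n\ll N$ is
$\omega_0=\pi b/\sqrt{2N}$. The derivative $\dot H$ is an independent matrix
of the same ensemble, with $b$ replaced by $\lambda\propto v$. The Kubo power
is $W_0=\omega_0R$, where \cite{Wilk,FS}
\beq
R=\pi\lambda^2/\omega_0^3=\pi n_{2D}\tau v^2 .
\label{R}
\eeq
The Zener regime $v\ll v_K$ means $R\ll\omega_0$. Phonons transfer a fermion
from $n$ to $m$ at the rate $\gamma\omega_0K(\epsilon_{nm})$, where
$\epsilon_{nm}=(E_n-E_m)/\omega_0$ and
$K(\epsilon)=\epsilon/(1-e^{-\epsilon/\theta})$. The two parameters of the
problem are
\beq
\theta=T/\omega_0,\qquad \kappa=2R/\gamma\omega_0=(E/E_*)^2 .
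\eeq

We first take $\gamma\to0$ at fixed $\kappa$ and $\theta$. The levels then
forget their positions in a time $\omega_0/\lambda\propto\gamma^{-1/2}$, while
the populations $f_n=1-f_{-n}$ change in a time $\propto\gamma^{-1}$. The
rates therefore enter through their ensemble averages, and the FS equation
reads, for $n>0$,
\begin{multline}
\dot f_n=J_{n-1}-J_n\\
-\gamma\omega_0\sum_m\big[\langle K(\epsilon_{nm})\rangle f_n(1-f_m)
-(n\leftrightarrow m)\big].
\label{kin}
\end{multline}
Here $J_0=R_0(f_{-1}-f_1)$ and $J_k=J_{-k}=R_k(f_k-f_{k+1})$ are the Zener
currents across the gaps $y_0=2E_1$ and $y_k=y_{-k}=E_{k+1}-E_k$. Our first
task is to find all the rates $R_k$.

The joint density of the positive levels is $\Psi^2$, with \cite{AZ}
\beq
\Psi\propto\prod_nE_ne^{-E_n^2/4b^2}\prod_{m>n}(E_m^2-E_n^2).
\eeq
We normalize it in the chamber $y_k>0$, $k=0,\dots,N-1$. Let $\Pi_k$ be the
integral of $|\nabla\Psi|^2$ over the wall $y_k=0$, gradients being taken with
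respect to $E_1,\dots,E_N$. The probability density of a small gap is then
$\Pi_ky_k^2/|\nabla y_k|^3$.

A nearly degenerate pair has the Hamiltonian
${\bf y}\cdot\boldsymbol\sigma/2$ with $|{\bf y}|=y_k$. The vector ${\bf y}$
has the density $\Pi_k/4\pi|\nabla y_k|^3$ at the origin. Its velocity is
independent of it, with variance $\lambda^2|\nabla y_k|^2$ per component.
Integrating the Zener probability $\exp(-\pi y_\perp^2/2|\dot{\bf y}|)$ over
the impact parameter ${\bf y}_\perp$ gives the cross section
$2|\dot{\bf y}|$. The rate is the average product of density, speed and cross
section:
\beq
R_k=\frac{3\lambda^2}{2\pi}\,\frac{\Pi_k}{|\nabla y_k|} .
\label{RPi}
\eeq

The wall integrals need not be evaluated. As a Slater determinant of odd
Hermite functions, $\Psi$ is an eigenfunction of
$-\nabla^2+\sum_nE_n^2/4b^4$ that vanishes on the walls. We multiply the
eigenvalue equation by $\partial\Psi/\partial E_n$ and integrate by parts, as
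in Rellich's identity \cite{Rellich}. This gives a balance between the
pressure on the walls and the confining force:
\beq
\sum_k\frac{\Pi_k}{|\nabla y_k|}\frac{\partial y_k}{\partial E_n}
=\frac{\langle E_n\rangle}{2b^4} .
\eeq
By Eq.~(\ref{RPi}), the left side is $2\pi/3\lambda^2$ times $2R_0-R_1$ for
$n=1$, and times $R_{n-1}-R_n$ for $n>1$, with $R_N=0$. Hence, for any $N$,
\beq
(1+\delta_{k0})R_k=\frac{3\lambda^2}{4\pi b^4}\sum_{n>k}\langle E_n\rangle .
\label{rates}
\eeq
For $k\ll N$ the semicircle law gives $4\pi^2b^4/3\omega_0^3$ for the sum, so
that
\beq
R_0=R/2,\qquad R_k=R\quad\mbox{for every }k\ne0 .
\label{rates2}
\eeq
The first equality is due to FS. They adopted the second as a model that was
expected to overestimate the rates. It is in fact exact, although the density
of states oscillates.

In the stationary state the work done on the vortex equals the heat given to
the phonons,
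$W=\gamma\omega_0^2\sum_{nm}\langle\epsilon_{nm}K(\epsilon_{nm})\rangle
f_n(1-f_m)$. Multiplying Eq.~(\ref{kin}) by $\langle E_n\rangle$ and summing
over all levels, we obtain $W=W_Z+W_D$ with
\begin{align}
W_Z&=\sum_kJ_k\langle y_k\rangle,\label{WZ}\\
W_D&=\gamma\omega_0^2\sum_{nm}
{\rm cov}[\epsilon_{nm},K(\epsilon_{nm})]\,f_n(1-f_m).\label{WD}
\end{align}
The second term is the Debye loss \cite{SAFS} caused by the motion of
individual levels. It is absent if the levels are replaced by a rigid ladder.

To evaluate these sums we need the stationary distribution. For $\kappa\gg1$
it extends over many levels, and in the leading order it is a smooth function
$f(x)$ of the energy $x$ in units of $\omega_0$. We define
\beq
g=-f',\qquad a=\int x^2g\,dx=4\int_0^\infty xf\,dx>0 .
\eeq
We split $K(\epsilon)=\max(\epsilon,0)+Q(\epsilon)$, where
$Q=|\epsilon|/(e^{|\epsilon|/\theta}-1)$. Since $Q$ is even, its contribution
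to the collision sum is linear in $f$. The first part of $K$ contributes
$fG(-x)-(1-f)G(x)$, with $G(x)=\int_x^\infty(y-x)f(y)\,dy$. The function
$G(x)+G(-x)$ is even, has unit second derivative, and equals $a/2$ at the
origin. It is therefore $(x^2+a)/2$, and Eq.~(\ref{kin}) becomes
\begin{multline}
\kappa f''=(x^2+a)f-2G\\
+2\int Q(x-y)\,[f(x)-f(y)]\,dy .
\label{cont}
\end{multline}
Thus the whole nonlinearity due to the Pauli principle resides in the single
number $a$.

We differentiate Eq.~(\ref{cont}), use $xf-G'=\int_x^\infty yg\,dy$, and
introduce $\varphi(q)=\int ge^{iqx}dx$. The result is
\beq
\varphi''-\frac2q\varphi'=[a+\Lambda(q)]\,\varphi,
\label{ode}
\eeq
\[
\Lambda=\kappa q^2+2\left[\frac{\pi^2\theta^2}{3}-\frac1{q^2}
+\frac{\pi^2\theta^2}{\sinh^2\pi\theta q}\right].
\]
The bracket in $\Lambda$ is $\int Q(\epsilon)(1-\cos q\epsilon)d\epsilon\ge0$.
A similar Fourier reduction is known for linearized Boltzmann equations
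\cite{KA}; here no linearization has been made.

Equation (\ref{ode}) determines $a$ uniquely. For each $a>0$ let $\varphi_a$
be the solution on $q>0$ with $\varphi_a(0)=1$ and $\varphi_a(\infty)=0$. By
the maximum principle it is positive and decreases with $a$. Near the origin
$\varphi_a=1-aq^2/2+d\,|q|^3+\dots$. A finite heat flow requires
$\int|x|^3g\,dx<\infty$, and hence $d=0$. Integrating
$(\varphi'/q^2)'=(a+\Lambda)\varphi/q^2$ turns this condition into
\beq
a\int_0^\infty(1-\varphi_a)\frac{dq}{q^2}
=\int_0^\infty\Lambda\varphi_a\frac{dq}{q^2} .
\eeq
The left side increases from $0$ to $\infty$ with $a$, while the right side is
positive and decreasing. There is exactly one root.

At $T=0$, substitution shows that $\varphi=e^{-aq^2/2}$ solves
Eq.~(\ref{ode}) if $a^2=\kappa$. The stationary distribution is therefore
\beq
f(x)=\frac12\,{\rm erfc}\frac{x}{\sqrt{2a}},\qquad a=\frac{E}{E_*} .
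\label{erf}
\eeq
For $\theta^4\gg\kappa$ one finds instead
$\varphi=\pi\theta q/\sinh\pi\theta q$ and $a=\pi^2\theta^2/3$, which is the
Fermi function. In general $a\sim\max(\sqrt\kappa,\theta^2)$.

We now return to the discrete levels, assuming $\theta^2\ll\kappa$. The slow
link and the displacement of the levels near zero energy change $f$ by
$O(a^{-1/2})$. The inelastic rate is of order $\gamma\omega_0a$, so this
disturbance spreads over the diffusion length $\sqrt{\kappa/a}\gg1$.
Consequently
\beq
J_k=Rg(k)+O(R/\sqrt\kappa).
\label{J}
\eeq
This holds also at $k=0$, because by Eq.~(\ref{kin}) neighboring currents
differ only by the small collision term.

Let $k(x)=-k(-x)$ be the number of levels between $0$ and $x\omega_0$. It is
also the label of the gap that contains this energy. Equation (\ref{WZ}) is
thus identical to
\beq
W_Z=\omega_0\int\langle J_{k(x)}\rangle\,dx .
\label{WZ2}
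\eeq
The positive levels are distributed as free fermions with the projection
kernel \cite{AZ}
\[
S(u,u')=\frac{\sin\pi(u-u')}{\pi(u-u')}-\frac{\sin\pi(u+u')}{\pi(u+u')} .
\]
For $1\ll x\le x'$ this gives
\begin{align}
\langle k(x)\rangle&=\int_0^xS(u,u)\,du\simeq
x-\frac14+\frac{\cos2\pi x}{4\pi^2x},\label{mean}\\
{\rm cov}[k(x),k(x')]&=\int_0^xdu\int_{x'}^\infty du'\,S^2(u,u').
\label{cov}
\end{align}
The covariance is $(\ln x)/2\pi^2+O(1)$ for $x'=x$, and is $O(1)$ for
$x'-x\sim x'$.

We expand $J$ in Eq.~(\ref{WZ2}) about $k=x$. The zeroth order is
$\sum_kJ_k$. The first order is $-\frac12\int_0^\infty J'dx=J_0/2$. In the
second order the large part of the variance, $(\ln a)/4\pi^2$, multiplies
$\int J''dx=0$, and the rest is $O(R/\sqrt\kappa)$. Finally, the total drop of
the population is $\sum_kJ_k/R_k=1$, which by Eq.~(\ref{rates2}) means
$\sum_kJ_k=R-J_0$. Therefore
\beq
W_Z/W_0=1-g(0)/2+O(\kappa^{-1/2}).
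\label{WZ3}
\eeq
The coefficient $1/2$ is the difference of two effects. The slow central link
lowers the power by $\omega_0J_0$. The repulsion of levels from zero energy
widens the central gaps and restores half of this loss.

The sum (\ref{WD}) is dominated by $|n|,|m|,|n\pm m|\sim\sqrt a$. With
logarithmic accuracy the displacement of a level is minus the fluctuation of
$k(x)$. Equation (\ref{cov}) then gives
${\rm var}\,\epsilon_{nm}=(\ln a)/2\pi^2$, and the covariance in
Eq.~(\ref{WD}) is $K'$ times this variance. Put
$\Phi(\epsilon)=\int f(x)[1-f(x-\epsilon)]dx$. This function obeys
$\int_0^\infty\Phi\,d\epsilon=a/2$ and
$\Phi(\epsilon)-\Phi(-\epsilon)=-\epsilon$, so that
\beq
\int K'\Phi\,d\epsilon=\frac a2-\frac12\int\epsilon Q'd\epsilon
=\frac a2+\frac{\pi^2\theta^2}{6} .
\eeq
Adding $W_Z$ and $W_D$ and dividing by $W_0=\gamma\omega_0^2\kappa/2$, we
arrive at
\beq
\frac{\sigma_{xx}}{\sigma_0}=1-\frac{g(0)}2
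+\frac{a+\pi^2\theta^2/3}{2\pi^2\kappa}\ln a+O\!\left(\frac a\kappa\right),
\label{general}
\eeq
where $a$ and $g(0)=\pi^{-1}\int_0^\infty\varphi\,dq$ are fixed by
Eq.~(\ref{ode}). At $T=0$ we have $g(0)=(2\pi a)^{-1/2}$ and $\kappa=a^2$,
which yields Eq.~(\ref{main}).

For $\theta\gg1$ and $\theta\ll E/E_*\ll\theta^2$, Eq.~(\ref{general})
becomes
\beq
\frac{\sigma_{xx}}{\sigma_0}\simeq1-\frac{\omega_0}{8T}
+\frac23\left(\frac{TE_*}{\omega_0E}\right)^2\ln\frac{T}{\omega_0} .
\label{highT}
\eeq
At such temperatures the conductivity starts {\it above} $\sigma_0$ and falls
with the field. It crosses $\sigma_0$ at
$(E/E_*)^2\simeq(16/3)\theta^3\ln\theta$ and flattens near
$\sigma_0(1-\omega_0/8T)$. For $E/E_*\gg\theta^2$ it rises again according to
Eq.~(\ref{main}).

So far the transitions were incoherent and involved two levels at a time. We
now drop these restrictions and make one assumption instead. On energy scales
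large compared with $\max[\omega_0,(R\omega_0^2)^{1/3}]$ the averaged coherent
evolution is taken to be a diffusion, on which the special statistics near
zero energy acts locally. The diffusion coefficient in $x$ is then that of the
unitary ensemble, ${\cal D}(v)$, studied in Refs.~\cite{Wilk,Skv,IS}. We shall
not need its value.

The coherent evolution is linear in $f$, conserves particles, and leaves a
constant $f$ unchanged. To first order in gradients, the current is therefore
continuous at the origin and
\beq
f(+0)-f(-0)=r(v)f'(0).
\label{match}
\eeq
The absorbed power is
\beq
W=-\omega_0{\cal D}\int_{x\ne0}f'dx=\omega_0{\cal D}\,[1-r\,g(0)] .
\label{Wr}
\eeq
Equation (\ref{WZ3}) says that $r=1/2$ for $v\ll v_K$. To find $r$ at other
velocities we use an exact property of the Schr\"odinger equation with the
Hamiltonian $H(t)=H_0+tV$.

The classes C, B and D can be treated together. In all three
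$H=-\bar H$, where $\bar H={\cal C}H^T{\cal C}^{-1}$ and
${\cal C}^T=-s\,{\cal C}$. Here $s=1$ for C, and $s=-1$ for B and D. Let $H_0$
have the Gaussian weight given above. Let $V$ be a fixed matrix of the same
class, with distinct eigenvalues $\beta_m=-\beta_{-m}$ that increase with $m$
(the label $m=0$ occurs only in class B). Its eigenvector $|m\rangle$ is the
adiabatic level $m$ at $t\to+\infty$ and the level $-m$ at $t\to-\infty$.
Denote by $P_{nm}$ the probability, averaged over $H_0$, to pass from the
adiabatic level $n$ to the level $m$ in the entire sweep. Then for all $N$,
$b$ and $V$
\beq
\sum_mP_{nm}\left(X_m-X_n+\frac{\beta_m+\beta_n}{2\pi b^2}\right)=0,
\label{sum}
\eeq
\[
X_m=\frac12\sum_l(1+s\,\delta_{l,-m})\sgn(m-l).
\]
For $m>0$ the coordinate $X_m=-X_{-m}$ equals $m$, $m-\frac12$ and $m-1$ in
the classes C, B and D, respectively.

To prove this, write $H_0=b\sum_\alpha\xi_\alpha Y_\alpha$. Here the
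$\xi_\alpha$ are independent standard normal variables, and the $Y_\alpha$
form a basis of the class with
${\rm Tr}\,Y_\alpha Y_{\alpha'}=2\delta_{\alpha\alpha'}$. The evolution starts
at $t=-L$ in the state $|{-n}\rangle$. Let $A_t$ denote the Heisenberg
operator corresponding to $A$, and let angular brackets include the quantum
average. We define
\[
\chi(t,t')=i\sum_\alpha\langle[(Y_\alpha)_t,(Y_\alpha)_{t'}]\rangle .
\]
We have $\dot V_t=i[H_0,V]_t$ and
$\partial A_t/\partial\xi_\alpha=ib\int_{-L}^t[(Y_\alpha)_{t'},A_t]dt'$.
Gaussian integration by parts therefore gives
\beq
\frac{d\langle V_t\rangle}{dt}=b^2\int_{-L}^t\!dt'\sum_\alpha
\big\langle\big[[Y_\alpha,V]_t,(Y_\alpha)_{t'}\big]\big\rangle .
\label{ibp}
\eeq
The tensor $\sum_\alpha Y_\alpha\otimes Y_\alpha$ is invariant under the
symmetry group of the ensemble, so it commutes with
$H(t')\otimes1+1\otimes H(t')$. In $(\partial_t+\partial_{t'})\chi$ only the
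difference $H(t)-H(t')=(t-t')V$ survives. The sum in Eq.~(\ref{ibp}) thus
equals $(\partial_t+\partial_{t'})[\chi/(t-t')]$. The ratio is smooth because
$\chi(t,t)=0$. Integration over $t$ leaves two boundary terms:
\beq
\frac{\langle V_L\rangle+\beta_n}{b^2}=\int_0^{2L}\!\frac{du}{u}
\,[\chi(L,L-u)-\chi(u-L,-L)].
\label{bdry}
\eeq

It remains to let $L\to\infty$. With $O^{ml}=|m\rangle\langle l|$ and
$F^{lm}=O^{lm}-\bar O^{lm}$ we have
$\sum_\alpha Y_\alpha\otimes Y_\alpha=\sum_{ml}F^{lm}\otimes O^{ml}$, and
\begin{align}
[F^{lm},O^{ml}]&=(1+s\,\delta_{l,-m})(O^{ll}-O^{mm}),\\
\dot O^{ml}_t&=it(\beta_m-\beta_l)O^{ml}_t+i[H_0,O^{ml}]_t .
\label{eom}
\end{align}
For $u<L^{-1/2}$ these relations give, up to terms $O(u)$,
\begin{multline*}
\chi(L,L-u)=-2\sum_{ml}\langle O^{mm}_L\rangle(1+s\,\delta_{l,-m})\\
\times\sin[(\beta_m-\beta_l)Lu].
\end{multline*}
This range contributes $-2\pi\sum_mP_{nm}X_m$ to Eq.~(\ref{bdry}) in the
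limit.

The range $u>L^{-1/2}$ contributes nothing. For $m\ne l$ we express
$O^{ml}_{t'}$ through its derivative by Eq.~(\ref{eom}) and integrate by parts
over $|t'|>1$. The result is $O(L^{-1/2})$, and the interval $|t'|<1$ gives
$O(1/L)$. For $m=l$ the averaged commutator vanishes at $t'=L$. It also
vanishes at $t'=-L$, since the initial state is an eigenvector of $O^{mm}$.
The derivative $\dot O^{mm}$ contains only off-diagonal operators, so the same
integration by parts gives $O^{mm}_{t'}-O^{mm}_{\pm L}=O(1/|t'|)$ for
$\pm t'>1$. The diagonal terms are therefore $O(L^{-1}\ln L)$. All these
bounds are polynomial in $\|H_0\|$ and survive the averaging.

The second term of Eq.~(\ref{bdry}) is treated in the same way. The sine has
the opposite sign and the occupied state is $|{-n}\rangle$, so this term
contributes $2\pi X_n$. Since $\langle V_L\rangle\to\sum_mP_{nm}\beta_m$,
Eq.~(\ref{sum}) is proved. As a check, for $N=1$ in class C it gives
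$P_{1,-1}=\beta_1/(\beta_1+2\pi b^2)$, which is the averaged Zener formula.
For a slow sweep with random $V$ it reproduces the ratios of the rates
(\ref{rates}).

We apply the sum rule to a Gaussian $V$ of scale $\lambda$, and let
$N\to\infty$ at fixed $\lambda$ and $\omega_0$. At time $t$ the matrix $H(t)$
is Gaussian with the scale $b_t=(b^2+\lambda^2t^2)^{1/2}$. The matrix $V$ is
the sum of a multiple of $H(t)$, which only dilates the spectrum, and an
independent matrix of scale $\lambda b/b_t$. The dimensionless velocity is
thus $(\lambda/\omega_0^2)(b/b_t)^3$. It varies on the long time scale
$b/\lambda\propto\sqrt N$ and takes every value below an arbitrary maximum.

The mean density of nonzero levels is $1-\sin(2\pi x)/2\pi x$ in the classes C
and B, and $1+\sin(2\pi x)/2\pi x$ in class D \cite{AZ,Iv}. A level $m\gg1$ is
therefore located on average at $x=m-\frac14$ in C and B, and at
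$x=m-\frac34$ in D. In all three cases
\beq
X=x+(s/4)\sgn x .
\eeq
In the coordinate $X$, condition (\ref{match}) holds with $r$ replaced by
$r-s/2$.

Consider a particle that starts at $X_n\sim N^{1/4}$, and measure time by
$z=\int^t{\cal D}\,dt'$, whose final value is of order $\sqrt N$. In the
leading order its density is $p=(4\pi z)^{-1/2}e^{-(X-X_n)^2/4z}$. The
diffusion equation gives
$d\langle X\rangle/dz=p(+0)-p(-0)=(r-s/2)\,p'(0)$. The total displacement is
\beq
\langle X\rangle-X_n=\frac{X_n}{4\sqrt\pi}\int
\left(r-\frac s2\right)e^{-X_n^2/4z}\frac{dz}{z^{3/2}} .
\label{laplace}
\eeq
This would in general be of order unity. By Eq.~(\ref{sum}), however, it is of
order $\beta_n/b^2\propto N^{-5/4}$, and so vanishes for every value of
$X_n/N^{1/4}$. The integral is a Laplace transform in $1/z$, so its integrand
vanishes too. We conclude that $r=s/2$ at every velocity.

For $T=0$, Eqs.~(\ref{erf}) and (\ref{Wr}), with
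$a^2=2{\cal D}/\gamma\omega_0$, now give
\beq
W\simeq\omega_0{\cal D}\left[1-\frac{s}{\sqrt{8\pi}}
\left(\frac{\gamma\omega_0}{2{\cal D}}\right)^{1/4}\right].
\label{allv}
\eeq
With the Kubo value ${\cal D}=R$ \cite{Wilk,Skv,IS} and $s=1$ these are the
first two terms of Eq.~(\ref{main}). The distribution is wide enough for
Eq.~(\ref{match}) to apply as long as $v\ll v_K\gamma^{-3/2}$. Hence the
correction does not end at $v_K$. Its sign is reversed in class D, which
describes a core with strong spin-orbit scattering \cite{AZ}, and in class B,
which describes a $p$-wave vortex with a zero mode \cite{Iv}. In these two
classes Eq.~(\ref{allv}) counts each excitation twice, which does not affect
the relative correction.

The results above do not all have the same status. The rates (\ref{rates}),
the solution of Eq.~(\ref{cont}) and the sum rule (\ref{sum}) are exact.
Equations (\ref{main}) and (\ref{general}) are asymptotic expansions within
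the kinetic equation (\ref{kin}). Equation (\ref{allv}) relies on diffusion in
energy, which we have assumed and not proved, and we have not calculated the
logarithmic term outside the Zener regime. In a real vortex, random-matrix
statistics and a constant $\gamma$ must hold up to the energy
$\omega_0\sqrt a$. This excludes the two-comb regime \cite{KL,SIB} and limits
the accessible fields. As in Ref.~\cite{FS}, the current must be well above
the depinning threshold, and the Hall force is not considered.

In summary, we have turned the FS bound on the flux-flow conductivity into an
asymptotic equality, including its next logarithmic term and its temperature
dependence. Zero energy acts as an extra resistance of half a level spacing
for diffusion along the spectrum. This lowers the conductivity by the fraction
$\sqrt{E_*/8\pi E}$ in a cold sample, and by $\hbar\omega_0/8T$ on the plateau
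of Eq.~(\ref{highT}). The latter value does not depend on the electron-phonon
coupling or on the elastic time, and so offers the simplest test of the
theory.

\begin{thebibliography}{99}
\bibitem{BS} J. Bardeen and M. J. Stephen, Phys. Rev. {\bf 140}, A1197 (1965).
\bibitem{KK} N. B. Kopnin and V. E. Kravtsov, JETP Lett. {\bf 23}, 578 (1976).
\bibitem{CdGM} C. Caroli, P. G. de Gennes, and J. Matricon, Phys. Lett.
{\bf 9}, 307 (1964).
\bibitem{FS} M. V. Feigel'man and M. A. Skvortsov, Phys. Rev. Lett. {\bf 78},
2640 (1997); cond-mat/9609173.
\bibitem{AZ} A. Altland and M. R. Zirnbauer, Phys. Rev. B {\bf 55}, 1142
(1997).
\bibitem{Wilk} M. Wilkinson, J. Phys. A {\bf 21}, 4021 (1988); Phys. Rev. A
{\bf 41}, 4645 (1990).
\bibitem{SKF} M. A. Skvortsov, V. E. Kravtsov, and M. V. Feigel'man, JETP
Lett. {\bf 68}, 84 (1998).
\bibitem{KL} A. A. Koulakov and A. I. Larkin, Phys. Rev. B {\bf 60}, 14597
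(1999).
\bibitem{SIB} M. A. Skvortsov, D. A. Ivanov, and G. Blatter, Phys. Rev. B
{\bf 67}, 014521 (2003); cond-mat/0207500.
\bibitem{Skv} M. A. Skvortsov, Phys. Rev. B {\bf 68}, 041306(R) (2003);
cond-mat/0211200.
\bibitem{IS} D. A. Ivanov and M. A. Skvortsov, Nucl. Phys. B {\bf 737}, 304
(2006); cond-mat/0511030.
\bibitem{SAFS} M. Smith, A. V. Andreev, M. V. Feigel'man, and B. Z. Spivak,
Phys. Rev. B {\bf 102}, 180507(R) (2020); arXiv:2008.03344.
\bibitem{Rellich} F. Rellich, Math. Z. {\bf 46}, 635 (1940).
\bibitem{KA} V. V. Kabanov and A. S. Alexandrov, Phys. Rev. B {\bf 78}, 174514
(2008); arXiv:0809.0818.
\bibitem{Iv} D. A. Ivanov, cond-mat/9911147.
\end{thebibliography}
\end{document}
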